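# Counting Recursive Calls: Subquadratic Subtyping for Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lange and Yoshida decide session subtyping in quadratic time by model checking a characteristic formula, and later algorithms have the same bound. We show that $T\le U$ can be decided in expected time $\tilde O(k_T|U|+k_U|T|)$, where $k_T$ is one plus the number of variable occurrences in $T$. This is near-linear for boundedly many recursive calls, and polynomially below quadratic unless the number of calls is almost linear. Types may have arbitrarily many branches and labels, and may recurse through carried types. We also prove that the bound is conditionally optimal over the whole range: a polynomial improvement at any $k=n^\alpha$ would give an exponentially faster satisfiability algorithm for branching programs. The upper bound extends to recursive types for the $\lambda$-calculus and to the intersection of deterministic automata.

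## 1 Introduction

**Motivations.** Subtyping tells us when one communication protocol can replace another [6]. Lange and Yoshida [12, Theorem 1] associate with a first-order session type $T$ a modal $\mu$-calculus formula $F(T,\oplus)$ such that
$$T\le U\iff U\models F(T,\oplus).$$
They deduce a bound of $O(|T|\times|U|)$ for subtyping [12, Proposition 1]. Udomsrirungruang and Yoshida later obtained quadratic algorithms for types that carry other types [17] and for multiparty types [18]. For recursive types in the $\lambda$-calculus, the quadratic bound is due to Kozen, Palsberg and Schwartzbach [11].

These algorithms examine pairs of states, one from each type, and quadratically many pairs may have to be related. We show that the pairs need not be listed. The cost of subtyping is the size of one type multiplied by the number of *recursive calls* of the other.

**Example.** Consider a server that cycles through $p$ stages and can be stopped at each of them:
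$$T=\mathtt{rec}\,\mathbf x.T_1,\qquad T_i=\{?\mathit{next}.T_{i+1}\ \&\ ?\mathit{quit}.V_i\},\qquad T_{p+1}=\mathbf x .$$
The closing protocols $V_i$ are arbitrary non-recursive types. Let $U$ have the same shape, with $q$ stages and closing protocols $V'_j$. If $p$ and $q$ are coprime, then $T\le U$ holds exactly when $V_i\le V'_j$ for all $pq$ pairs. Each type has one recursive call, so our algorithm decides this in near-linear time.

With $k$ calls on each side, two long loops can meet in about $k^2$ relevant alignments. Checking them separately would cost $nk^2$ for types of size $n$. We check them together in time $\tilde O(nk)$.

**Contribution & synopsis.** In §2 we fix the types and the subtyping relation. In §3 we state the main result (Theorem 1) and reduce it to a bound for intersecting deterministic automata (Theorem 2). The closest earlier bound for that problem is Linton's $O(m^qn)$, where $q$ is an unspecified constant and $m$ bounds both the cyclomatic numbers and the numbers of leaves [13]. We obtain exponent one, up to logarithmic factors, with no dependence on the number of leaves. The algorithm is in §4, and the matching conditional lower bound is in §5. Related work is discussed in §6. Appendix A contains the proofs of the lemmas, and Appendix B treats the $\lambda$-calculus.

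We work on the word RAM. Throughout, $n$ is the total input size and $\tilde O$ hides factors polylogarithmic in $n$. Our randomised algorithms always return the correct answer.

## 2 Session types and subtyping

### 2.1 Session types

We use the grammar
$$T::=\mathtt{end}\ \mid\ \bigoplus_{i\in I}!a_i\langle S_i\rangle.T_i\ \mid\ \mathop{\&}_{i\in I}?a_i\langle S_i\rangle.T_i\ \mid\ \mathtt{rec}\,\mathbf x.T\ \mid\ \mathbf x .$$
Each choice is finite and non-empty and has distinct labels. The carried types $S_i$ are session types, and may mention enclosing recursion variables. Inputs are closed and contractive. A type is *first-order* if every carried type is $\mathtt{end}$, in which case we omit them.

The size $|T|$ is the number of nodes of the syntax tree. We put
$$k_T=1+\text{the number of leaves of }T\text{ that are variables}.$$
Thus $k_T\le|T|$. Occurrences of $\mathtt{end}$ do not count towards $k_T$.

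### 2.2 Subtyping for session types

Write $\le^+$ for $\le$ and $\le^-$ for its converse. Conventions for carried types vary, so we fix arbitrary signs $\theta_!,\theta_?\in\{+,-\}$.

**Definition 1 (Subtyping).** $\le$ is the largest relation on closed types such that $T\le U$ implies one of the following, after unfolding recursion.

1. Both types are $\mathtt{end}$.
2. $T=\bigoplus_{i\in I}!a_i\langle S_i\rangle.T_i$ and $U=\bigoplus_{j\in J}!a_j\langle S'_j\rangle.U_j$, where $I\subseteq J$, and $T_i\le U_i$ and $S_i\le^{\theta_!}S'_i$ for all $i\in I$.
3. $T=\mathop{\&}_{i\in I}?a_i\langle S_i\rangle.T_i$ and $U=\mathop{\&}_{j\in J}?a_j\langle S'_j\rangle.U_j$, where $J\subseteq I$, and $T_j\le U_j$ and $S_j\le^{\theta_?}S'_j$ for all $j\in J$.

On first-order types this is the relation $\le$ of [12].

## 3 Characteristic automata for subtyping

### 3.1 Automata

An *automaton* $A$ is a deterministic finite automaton with a partial transition function and with all states reachable. We write $t\cdot y$ for the state reached from $t$ by the word $y$, when it exists, and extend this notation to sets of states. The size $|A|$ counts states and transitions, and
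$$\kappa(A)=\#\text{transitions}-\#\text{states}+2$$
is the cyclomatic number plus one. Given two automata, a pair of states is *reachable* if one word leads to it from the pair of initial states.

### 3.2 Characteristic automata

Give the labels binary codes of a common positive length $O(\log n)$. A *node* of $T$ is an occurrence of $\mathtt{end}$ or of a choice. Every subterm resolves to a node by skipping binders and following variables to their binders.

**Definition 2 (Characteristic automaton).** The automaton $\mathcal M(T)$ has alphabet $\{0,1,\mathsf c,\mathsf p\}$. Its states are triples $(N,x,\theta)$, where $N$ is a node, $x$ is empty or a prefix of the code of a label of $N$, and $\theta$ is a sign.

- A bit $b$ leads from $(N,x,\theta)$ to $(N,xb,\theta)$ if the latter is a state.
- Suppose $x$ is the full code of a branch $\dagger a\langle S\rangle.T'$ of $N$, with $\dagger\in\{!,?\}$. Then $\mathsf c$ leads to $(N_{T'},\epsilon,\theta)$ and $\mathsf p$ leads to $(N_S,\epsilon,\theta\theta_\dagger)$, where $N_{T'}$ and $N_S$ are the nodes to which $T'$ and $S$ resolve.

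The initial state is $(N_T,\epsilon,+)$, and unreachable states are discarded.

The *colour* of a state consists of its constructor, its sign and its set of enabled bits. Consider a state of $\mathcal M(T)$ with enabled bits $X$ and a state of $\mathcal M(U)$ with enabled bits $Y$. They *clash* if one of the following holds:

- their constructors differ;
- both are of kind $(\oplus,+)$ or both of kind $(\&,-)$, and $X\not\subseteq Y$;
- both are of kind $(\&,+)$ or both of kind $(\oplus,-)$, and $Y\not\subseteq X$.

**Lemma 1.** *$\mathcal M(T)$ can be built in time $\tilde O(|T|)$, and $\kappa(\mathcal M(T))\le2k_T$. Moreover, $T\le U$ if and only if no reachable pair of states of $\mathcal M(T)$ and $\mathcal M(U)$ clashes.*

*Proof.* See Appendix A.1. ∎

In logical terms, the supertypes of $T$ are characterised by the greatest solution of the equations
$$\mathbf x_t=\mathit{ok}_t\wedge\bigwedge_a[a]\,\mathbf x_{t\cdot a},$$
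interpreted on $\mathcal M(U)$. Here $\mathit{ok}_t$ holds at the states that do not clash with $t$. This characterisation is close to those in [11, 12, 17]. Our contribution is the cost of checking it.

**Theorem 1 (Main theorem).** *For all closed session types $T$ and $U$, one can decide $T\le U$ in expected time*
$$\tilde O\big(k_T|U|+k_U|T|\big),$$
*and deterministically in time $(k_T|U|+k_U|T|)\,n^{o(1)}$.*

**Theorem 2 (Intersection).** *Let $A$ and $B$ be automata and let $K=\kappa(A)|B|+\kappa(B)|A|$. One can decide whether $L(A)\cap L(B)=\emptyset$ in expected time $\tilde O(K)$, and deterministically in time $Kn^{o(1)}$.*

Theorem 2 is proved in §4.

*Proof of Theorem 1.* There are constantly many colours. For each clashing pair of colours, make the states of the first colour accepting in $\mathcal M(T)$ and those of the second accepting in $\mathcal M(U)$. Apply Theorem 2 and Lemma 1. ∎

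**Corollary 1.** *For first-order types, the same bounds hold for deciding $U\models F(T,\oplus)$ and for deciding whether the synchronous system $T\mid U$ is safe in the sense of [12].*

*Proof.* By [12, Theorems 1 and 3], these are equivalent to $T\le U$ and to $T\le\overline U\vee\overline T\le U$, respectively. Duality preserves sizes and variable occurrences. ∎

## 4 Deciding intersection

We first build a test for the reachability of any given pair of states. We then show that a common word is either found by a small number of tree traversals, or contains a long repetition of one word. The second case is reduced to a counting problem.

### 4.1 Roots and reachable pairs

Given a set of states called *roots*, an *exit* is a transition into a root.

**Lemma 2.** *In linear time one can choose $O(\kappa(A))$ roots, including the initial state, so that:*

1. *there are $O(\kappa(A))$ exits;*
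2. *deleting the exits leaves a forest rooted at the roots;*
3. *the exit paths share no transition, where the path of an exit runs from a root down its tree and ends with that exit.*

*Proof.* See Appendix A.2. ∎

Fix such roots in $A$ and $B$. Ancestors and descendants refer to these forests, and include the state itself. Let $\lambda(v)$ be the label of the tree path from the root to $v$, and let $W_e$ be the label of the path of exit $e$. Since a non-root state has only one incoming transition, we have:

> $(\star)$ A word that leads from the initial state to $v$ ends with $\lambda(v)$. This suffix is read from the root of $v$ without taking an exit.

The *extended forests* have an additional leaf for each exit. We give their downward paths $O(\log n)$-bit *names*, such that two paths have the same name exactly when they have the same label. This is the doubling technique of [8]. For each $j$, sort the paths of length $2^j$ by the identifiers of their two halves. A general path is named by its length and the identifiers of its longest prefix and suffix of power-of-two length. Preprocessing takes time $\tilde O(n)$, after which names and ancestors at a given distance take time $\tilde O(1)$.

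**Lemma 3.** *After $\tilde O(K)$ preprocessing, the reachability of any pair of states can be tested in time $\tilde O(1)$.*

*Proof.* See Appendix A.2. ∎

### 4.2 Periodic states

A non-empty word is *primitive* if it is not a proper power. It is a *Lyndon word* if it is also lexicographically least among its rotations. We use these standard facts [14].

- **(W1)** No non-empty proper prefix of a Lyndon word is also a suffix of it.
- **(W2)** A primitive word $Q$ occurs in $QQ$ only as a prefix and as a suffix.
- **(W3)** (Fine and Wilf.) A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

**Definition 3 (Periodic states).** Let $Q$ be a Lyndon word. A state $v$ is a *$Q$-state* if $\lambda(v)=xQ^r$, where $x$ is a proper suffix of $Q$ and $r\ge3$. It is a *top* if $r=3$.

Let $A_Q$ be the set of descendants of $Q$-states of $A$. The *base* of $v\in A_Q$ is its lowest $Q$-state ancestor, and its *tail* is the label of the path from the base to $v$. Let $\mathcal Q_A$ be the set of Lyndon words $Q$ with $A_Q\ne\emptyset$.

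By (W2), the $Q$-state ancestors of a state are $u,u\cdot Q,u\cdot Q^2,\dots$ for a single top $u$. So if $v$ is a $Q$-state and $z$ is read from $v$ without an exit, then $v\cdot z$ has base $v$ exactly when $z$ does not begin with $Q$.

**Lemma 4.** *We have $\sum_{Q\in\mathcal Q_A}|Q|\le|A|$ and $\sum_{Q}|A_Q|=O(|A|\log n)$. All these sets, bases and tail names can be computed in time $\tilde O(|A|)$, as can the least period of every $\lambda(v)$.*

*Proof.* See Appendix A.3. ∎

The next definition identifies the few states at which a long repetition of $Q$ can begin.

**Definition 4 (Cuts and entries).** Fix a Lyndon word $Q$. A *cut* of an exit $e$ is a factorisation $W_e=xy$ in which $y$ is a non-empty prefix of $Q$, and $x$ is a suffix of $Q$ or ends with $Q$.

Given a cut, let $c_e$ be the state on the path of $e$ with $\lambda(c_e)=x$. Let $b_e$ be the highest ancestor of $c_e$ whose path to $c_e$ is labelled by a power of $Q$, possibly the empty one. Ranging over the exits of $A$ that have a cut, put
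$$C_A=\{c_e\},\qquad D_A=\{b_e\}\cup\{b_e\cdot Q\},\qquad V_A=\bigcup_{s\ge0}D_A\cdot Q^s .$$

**Lemma 5.**

1. *Each exit has at most one cut. Hence $|C_A|,|D_A|=O(\kappa(A))$.*
2. *Suppose $t$ is reached by a word ending with $Q$, and reading $Q$ from $t$ takes an exit. Then $t=c_e$, where $e$ is the first exit taken.*
3. *Suppose $w_0$ does not end with $Q$, and $A$ reads $w_0Q^m$, taking an exit during the last $m-1$ copies of $Q$. Then $w_0Q$ leads to a state of $D_A$.*
4. *The sets $C_A,D_A,V_A$ and the map $t\mapsto t\cdot Q$ on $V_A$ can be computed for all $Q\in\mathcal Q_B$ in total time $\tilde O(K)$.*

*Proof.* See Appendix A.4. ∎

### 4.3 Checking all alignments together

In this subsection all integers and set sizes are bounded by $n^{O(1)}$. The expected time bounds also hold deterministically after multiplication by $n^{o(1)}$.

**Lemma 6.** *Given integers $(a_i)_{i\in I}$, $(b_j)_{j\in J}$, $(c_p)_{p\in D}$ and $(d_{p'})_{p'\in D'}$, one can compute*
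$$N(p,p')=\#\{(i,j):a_i+b_j+c_p+d_{p'}=0\}$$
*for all $(p,p')\in D\times D'$ in expected time $\tilde O(|I||D'|+|J||D|+|D||D'|)$.*

*Proof.* We count solutions modulo a prime and subtract the spurious ones. These can be listed without listing the true solutions, which may be far too numerous. See Appendix A.5. ∎

**Lemma 7.** *Let $f$ and $f'$ be partial maps of finite sets $V$ and $V'$ to themselves. Let $D\subseteq V$, $D'\subseteq V'$ and $G\subseteq D\times D'$, and let $I\subseteq V\times\mathbb Z$ and $J\subseteq V'\times\mathbb Z$. One can decide whether there are $(p,p')\in G$, $s\ge0$ and $z$ with*
$$(f^s(p),z)\in I\quad\text{and}\quad(f'^s(p'),z)\in J$$
*in expected time $\tilde O(|V|+|V'|+|I||D'|+|J||D|+|D||D'|)$.*

*Proof.* By reduction to Lemma 6; see Appendix A.5. ∎

### 4.4 The algorithm

Let $P$ be a set of descendants of a state $v$ of $B$ that forms a tree rooted at $v$. To *scan $P$ from $(t,v)$*, first test whether $(t,v)$ is reachable. If it is, traverse $P$ while following the same letters in $A$ from $t$. The automaton $A$ may take exits, and a branch is abandoned if $A$ has no matching transition. Report a common word if both current states accept. A scan costs $\tilde O(|P|)$.

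The algorithm has three phases. Phases 1 and 2 are also run with $A$ and $B$ exchanged. If no phase reports a common word, the intersection is declared empty.

**Phase 1.**

- (a) For all roots $\rho$ of $A$ and $\sigma$ of $B$, scan the tree of $\sigma$ from $(\rho,\sigma)$.
- (b) Take each non-root state $v$ of $B$ such that $\lambda(v)$ has no period at most $|\lambda(v)|/5$. For each exit $e$ of $A$ such that $\lambda(v)$ is a suffix of $W_e$, scan all descendants of $v$ from $(\mathrm{target}(e),v)$.

**Phase 2.** For each $Q\in\mathcal Q_B$, let $Z$ be the set of bases of those exit sources of $A$ that lie in $A_Q$.

- (a) For each $Q$-state $u$ of $B$ and each $t\in Z\cup\bigcup_{i=0}^3C_A\cdot Q^i$, scan the states with base $u$ from $(t,u)$.
- (b) For each top $u$ of $B$ and each $t\in D_A\cdot Q^2\cup D_A\cdot Q^3$, scan all descendants of $u$ from $(t,u)$.

**Phase 3.** For each $Q\in\mathcal Q_A\cap\mathcal Q_B$, let $I$ consist of the pairs (base, name of tail) of the accepting states in $A_Q$. Define $J$ in the same way for $B$.

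- (a) If $|I|\le\kappa(A)$, test the reachability of $(t,u)$ for all $(t,z)\in I$ and $(u,z)\in J$.
- (b) Otherwise compute the set $G$ of reachable pairs in $D_A\times D_B$. Discard the elements of $I$ and $J$ whose bases lie outside $V_A$ and $V_B$. Apply Lemma 7 to the maps $t\mapsto t\cdot Q$ on $V_A$ and $V_B$.

A positive answer to a test in (a), or from Lemma 7 in (b), is reported as a common word.

*Proof of Theorem 2.* **Soundness.** Every report comes from a reachable pair and a word that leads from it to two accepting states.

**Running time.** Phase 1(a) costs $\tilde O(\kappa(A)|B|)$, as does finding the starting pairs of Phase 1(b). Fix an exit $e$, and suppose it starts scans at $v$ and at a descendant $v'$, of depths $d<d'$. Then $\lambda(v)$ is both a prefix and a suffix of $\lambda(v')$. So $d'-d$ is a period of $\lambda(v')$, which forces $d<4d'/5$. Each state of $B$ is therefore scanned $O(\log n)$ times per exit.

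Apart from the preprocessing of Lemma 5(4), Phase 2 costs $\tilde O(\kappa(A)(|Q|+|B_Q|))$ for each $Q$. Indeed, it uses $O(\kappa(A))$ states $t$, and the scanned sets in each of (a) and (b) partition $B_Q$.

Phase 3(a) costs $\tilde O(\kappa(A)|B_Q|)$. In Phase 3(b) we have $\kappa(A)<|I|\le|A_Q|$, so $|D_A||D_B|=O(\kappa(B)|A_Q|)$. Its cost is thus
$$\tilde O\big(|V_A|+|V_B|+\kappa(A)|B_Q|+\kappa(B)|A_Q|\big).$$
By Lemmas 4 and 5(4), applied to both automata, these costs sum to $\tilde O(K)$. Only Lemma 6 uses randomness, which gives the deterministic bound too.

**Completeness.** Let $w\in L(A)\cap L(B)$, and call the number of letters read so far the *time*. Let $j$ be the last time at which $B$ is at a root, say $\sigma$. By symmetry, assume that $A$ is at a root at some time at least $j$, and let $j+d$ be the first such time. Let $Y$ be the part of $w$ after time $j$. The automaton $B$ reads $Y$ without an exit.

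If $d=0$, Phase 1(a) succeeds. Otherwise $A$ takes an exit $e$ at time $j+d$, and the prefix $Y_d$ of $Y$ of length $d$ is a suffix of $W_e$. If $Y_d$ has no period at most $d/5$, Phase 1(b) succeeds with $v=\sigma\cdot Y_d$.

So suppose the least period $\pi$ of $Y_d$ is at most $d/5$. The first $\pi$ letters form a primitive word; let $Q$ be its least rotation. Then $Y_d=xQ^sy$, where $x$ is a proper suffix of $Q$, $y$ is a proper prefix of $Q$, and $s\ge4$. Write
$$Y=xQ^rz,\qquad w=w_0Q^mz,\qquad m\ge r\ge s,$$
where $z$ does not begin with $Q$ and $w_0$ does not end with $Q$.

Let $(t_i,u_i)$ be the pair reached by $w_0Q^i$. *Step $i$* is the reading of the $i$-th of these copies of $Q$. The final state of $B$ has base $u_m$ and tail $z$, so $Q\in\mathcal Q_B$. The exit $e$ is taken either during $z$ or in a step numbered at least $4$.

1. *The exit $e$ is taken during $z$.* Then $s=r$, the word $y$ is non-empty, and $W_e=\lambda(t_m)y$. By $(\star)$ this is a cut, so $t_m\in C_A$. Phase 2(a) succeeds from $(t_m,u_m)$.

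2. *$A$ takes an exit in step $m-2$, $m-1$ or $m$.* As $m-2\ge2$, Lemma 5(2) gives $t_m\in C_A\cdot Q^i$ for some $i\in\{1,2,3\}$. Phase 2(a) succeeds again.

In the remaining cases, $e$ is taken in a step between $4$ and $m-3$, and the last three steps take no exit of $A$. Thus $\lambda(t_m)$ is a suffix of $Q^m$ of length at least $3\pi$, so $t_m$ is a $Q$-state. Also $t_1\in D_A$ by Lemma 5(3).

3. *$A$ takes an exit during $z$.* The source of the first such exit has base $t_m$, since $z$ does not begin with $Q$. So $t_m\in Z$, and Phase 2(a) succeeds.

4. *$A$ takes no exit during $z$, and $B$ takes an exit in some step $i\ge2$.* Both final states have tail $z$, and their bases are $t_m$ and $u_m$. Lemma 5(3) gives $u_1\in D_B$. The reachable pair $(t_1,u_1)$ leads to $(t_m,u_m)$ by $Q^{m-1}$, so whichever branch of Phase 3 is executed succeeds.

5. *$B$ takes no exit in any step $i\ge2$.* Then $j\le|w_0|+\pi$. Since $j+|x|=|w_0|+(m-r)\pi$ and $|x|<\pi$, we get $m-r\in\{0,1\}$. The top $\sigma\cdot xQ^3$ is $u_{m-r+3}$, and $t_{m-r+3}=t_1\cdot Q^{m-r+2}$ lies in $D_A\cdot Q^2\cup D_A\cdot Q^3$. Phase 2(b) succeeds.

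These cases are exhaustive. ∎

## 5 Optimality

In *batch evaluation* we are given $N$ inputs in $\{0,1\}^d$ and $N$ deterministic branching programs over $d$ variables, each with at most $s$ nodes. The question is whether some program accepts some input.

**Theorem 3 (Lower bound).** *Let $0<\varepsilon\le\alpha\le1$. Suppose $T\le U$ can be decided in time $O(n^{1+\alpha-\varepsilon})$ for first-order types over four labels with $n=|T|+|U|$, $k_T\le n^\alpha$ and $k_U=3$. Then:*

1. *batch evaluation can be solved in time $\tilde O(N^{2-\varepsilon})(sd)^{O(1)}$;*
2. *Orthogonal Vectors, for $N$ vectors of dimension $d$, can be solved in time $\tilde O(N^{2-\varepsilon})\,d^{O(1)}$;*
3. *satisfiability of branching programs with $v$ variables and $s$ nodes can be decided in time $2^{(1-\varepsilon/2)v}(sv)^{O(1)}$.*

*If the assumed algorithm is randomised with bounded error, so are the resulting ones.*

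*Proof.* We turn each program into an acyclic automaton that reads an input $x$ repeated $s$ times. A state records a node of the program and a position in $x^s$. The node advances when the current position holds the variable it queries, and otherwise waits. After $s$ passes the program has reached a sink, and the last letter leads to an accepting or a rejecting state.

With padding, all these automata have $M=O(s^2d)$ states. Number the states so that $1$ accepts, $2$ rejects, $M$ is initial, and transitions $\delta(i,b)$ decrease the number. Define
$$\begin{aligned}
R_1&=\mathtt{rec}\,\mathbf x_1.\,?\mathit{next}.R_2,\\
R_2&=\mathtt{rec}\,\mathbf x_2.\{?\mathit{next}.R_3\ \&\ ?\mathit{go}.\mathtt{end}\},\\
R_i&=\mathtt{rec}\,\mathbf x_i.\{?\mathit{next}.R_{i+1}\ \&\ ?0.\mathbf x_{\delta(i,0)}\ \&\ ?1.\mathbf x_{\delta(i,1)}\}\qquad(3\le i\le M),
\end{aligned}$$
omitting the *next* branch of $R_M$. Every variable is bound by an enclosing binder.

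Split the programs into groups of at most $g=\lceil N^\alpha\rceil$. For one group, let $T$ be a binary tree of internal choices on $0$ and $1$, with one leaf $!\mathit{go}.R_1$ for each program. Let $U'$ be the trie of the $N$ words $x^s$, written with external choices and with leaves $?\mathit{go}.\mathtt{end}$. Put
$$U=\mathtt{rec}\,\mathbf y.\{!0.\mathbf y\ \oplus\ !1.\mathbf y\ \oplus\ !\mathit{go}.(?\mathit{next})^{M-1}.U'\}.$$

The internal choices range over all programs of the group. The $M-1$ messages *next* bring each program to $R_M$, and $U'$ then runs it on every input. The final message *go* is available exactly in the rejecting state. Hence $T\le U$ if and only if every program of the group rejects every input.

We have $k_T\le2gM+1$ and $k_U=3$. Pad $U$ by a finite $!\mathit{next}$ branch at its top choice, which $T$ never uses. We can then arrange both $k_T\le n^\alpha$ and $n=N(sd)^{O(1)}$. There are $O(N^{1-\alpha})$ groups, which gives (1), with logarithmically many repetitions in the randomised case.

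Orthogonality to a fixed vector is tested by a program of size $O(d)$, which gives (2). For (3), split the variables into two halves. The assignments to the first half give the programs, and those to the second half give the inputs. ∎

Part (3) covers CNF formulae of arbitrary width and density. Recent preprints report that the exponential time hypothesis is false, and with it the strong version, which concerns bounded width (see [16] and the account in [4]). We assume neither. A fixed exponential saving for unrestricted CNF formulae is recorded as open in [4, §1.3]. Unless such a saving exists, the exponent in Theorem 1 is optimal for every $k=n^\alpha$ with $0<\alpha\le1$.

## 6 Related work and conclusions

**Related work.** Gay and Hole [6] gave the first subtyping algorithm for session types. The quadratic bounds of [12, 17, 18] improved on its exponential running time. Comparing recursive types through a product of automata with signs is the method of Kozen et al. [11], and Lemma 1 follows it.

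The closest predecessor of Theorem 2 is Linton's work [13] on fibre products of graphs. It generalises the linear-time algorithm for two unary automata [15]. Linton shows that, for fixed topology, the quadratic part of the core of a product comes from long periodic cycles. He also proves that a suitable rotation of a primitive word has few crossing occurrences, a counterpart of Lemma 5(1). His $O(m^qn)$ bound has no logarithmic factors, but $m$ must also bound the number of vertices of in- or out-degree zero. It therefore counts finite branches such as the closing protocols of our example.

Lemma 6 uses the idea of counting modulo a prime and subtracting false positives, as in the work of Kasliwal, Polak and Sharma [9]. They obtain the false positives by preprocessing a known universe, whereas we list them by meeting in the middle. The deterministic choice of modulus follows Fischer, Kaliciak and Polak [5]. Replacing an inequality by logarithmically many equations is a standard device; see [19].

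Groote and Martens [7] give a conditional quadratic lower bound for simulation of deterministic transition systems, using a reduction of Wehar [20]. Their result concerns general graphs and does not track the number of cycles. Theorem 3 applies to types written as terms and covers every polynomial number of calls. Splitting the variables is due to Williams [21], and the use of branching programs as a source of hardness is due to Abboud et al. [1].

**Conclusions.** Subtyping for session types of size $n$ with $k$ recursive calls can be decided in time $\tilde O(nk)$, and this is optimal up to $n^{o(1)}$ factors under the assumption of §5. When $k$ is linear in $n$, we do not improve on the quadratic algorithms, and Theorem 3 explains the obstacle. We have not optimised the logarithmic factors or implemented the algorithm. The best bound in terms of the number of binders, rather than variable occurrences, remains open.

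## A Appendix: Proofs

### A.1 Characteristic automata

*Proof of Lemma 1.* Each branch contributes $O(\log n)$ states and transitions. Subterms can be resolved to nodes in linear time by memoisation.

At most $2(k_T-1)$ transitions pass through a variable occurrence, one for each occurrence and sign. Every state is entered by at most one of the other transitions, since its syntactic parent and the parent's sign are determined. Hence $\kappa(\mathcal M(T))\le2k_T$.

Until a clash occurs, the two automata have the same sign and the same string $x$. A pair $(N,\epsilon,\theta)$, $(N',\epsilon,\theta)$ represents the goal $N\le^\theta N'$, where nodes are read as closed types by substituting for their free variables.

All codes have the same length. So one non-empty set of labels is included in another exactly when, at every common prefix of their codes, the corresponding inclusion holds between the enabled bits. Thus a goal meets the constructor and label conditions of Definition 1 exactly when no pair reached from it by bits alone clashes. In that case, its premises are precisely the goals reached by a code followed by $\mathsf c$ or $\mathsf p$.

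If no clash is reachable, the reachable goals therefore form a relation satisfying Definition 1, and $T\le U$. Conversely, if $T\le U$, induction on the word read shows that every reachable goal holds and that no reachable pair clashes. ∎

### A.2 Roots and reachable pairs

*Proof of Lemma 2.* Let $\kappa=\kappa(A)$. Start with the initial state and all states of in-degree at least two. We have $\sum_v(\mathrm{indeg}(v)-1)=\kappa-2$, and only the initial state can have in-degree zero. So there are at most $\kappa$ roots and $2\kappa$ exits. Every other state is reachable and has one incoming transition, which gives the forest.

Now add as roots all states at which two exit paths separate. There are at most $2\kappa$ of them, and each creates at most one exit. The new exit paths are the non-branching pieces of the union of the old ones, so they share no transition. ∎

*Proof of Lemma 3.* A *root pair* is a pair of states at least one of which is a root. There are $O(K)$ of them. Draw an arc between two root pairs if a non-empty word leads from the first to the second with no root pair in between.

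Consider an arc leaving $(\rho,u)$, where $\rho$ is a root of $A$. Its word $y$ labels downward paths from $\rho$ and from $u$ in the extended forests, and at least one of these paths ends with an exit.

- If the path in $A$ ends with exit $e$, then $y=W_e$. Enumerate $e$ and the endpoint in the extended forest of $B$. The state $u$ is the ancestor at distance $|W_e|$, and one comparison of names checks the arc.
- If the path in $B$ ends with exit $f$, then $u$ lies on the path of $f$. Enumerate $\rho$, $f$ and $u$; by Lemma 2(3) there are $O(\kappa(A)|B|)$ choices. Find the endpoint in $A$, if any, in a sorted table of the names of all paths starting at roots.

Both cases take time $\tilde O(\kappa(A)|B|)$. Arcs leaving pairs whose second state is a root are symmetric. A graph search now finds all reachable root pairs.

For a general pair $(t,u)$, assume $|\lambda(t)|\le|\lambda(u)|$, the other case being symmetric. Let $u'$ be the ancestor of $u$ at distance $|\lambda(t)|$. By $(\star)$, the pair is reachable exactly when $\lambda(t)$ is a suffix of $\lambda(u)$ and the root pair $(\mathrm{root}(t),u')$ is reachable. ∎

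### A.3 Periodic states

We need two consequences of (W3).

**(W4)** *Let $R$ be primitive. A word of length at least $2|R|$ that begins with $R$ and has period $|R|$ has no smaller period.* Otherwise (W3) would make $R$ a proper power.

**(W5)** *A word of length at most $n$ begins with the cubes of only $O(\log n)$ primitive words, and likewise at its end.* Suppose $R^3$ and $R'^3$ are both prefixes, with $|R|<|R'|\le2|R|$. Then $R^3$ has periods $|R|$ and $|R'|$ and begins with $R'$. By (W3), $R'$ is a proper power. So the lengths of the primitive words at least double.

*Proof of Lemma 4.* For $Q\in\mathcal Q_A$, choose a top and consider its $|Q|$ ancestors at depths $2|Q|+1,\dots,3|Q|$. By (W4), the label of any of them determines $|Q|$, and hence $Q$. This proves the first bound. If $v\in A_Q$, then $\lambda(v)$ begins with the cube of a rotation of $Q$, so (W5) proves the second.

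The Knuth–Morris–Pratt algorithm updates the longest border of a word in $O(\log n)$ worst-case time when a letter is appended [10]. Running it along a depth-first traversal gives the least periods of all labels $\lambda(v)$.

For each $v$ with $\lambda(v)=R^3$ and $R$ primitive, compute the least rotation $Q$ in time $O(|R|)$ [3]. Then follow the periodic continuation below $v$ to list the $Q$-states on it. Every $Q$-state arises in this way. Charge the work to the $|R|$ lowest ancestors of $v$ and to the states on the continuation. By (W4), each of these states determines $v$, so the total is $\tilde O(|A|)$.

The word $Q$ labels a subpath of $R^3$, so it has a name, by which we group the results. Finally, traverse the descendants of the tops to obtain the sets $A_Q$, the bases and the tail names. ∎

### A.4 Cuts and entries

*Proof of Lemma 5.* (1) Let $xy=x'y'$ be two cuts with $|x|<|x'|$. Then $x'=xs$ and $y=sy'$ for a non-empty word $s$. As $y'$ is non-empty, $s$ is a proper prefix of $Q$. As $x'$ is a suffix of $Q$ or ends with $Q$, the word $s$ is also a suffix of $Q$. This contradicts (W1).

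(2) We have $W_e=\lambda(t)y$ for a non-empty prefix $y$ of $Q$. By $(\star)$, the words $\lambda(t)$ and $Q$ are suffixes of the same word. So this factorisation is a cut.

(3) Let $t_i$ be the state after $w_0Q^i$. Let $i\ge2$ be least such that the $i$-th copy of $Q$ takes an exit, and let $e$ be the first exit it takes. By (2), $t_{i-1}=c_e$. The state $t_1$ is an ancestor of $c_e$, and the path between them is labelled $Q^{i-2}$. Hence $t_1$ lies below $b_e$ along a path labelled $Q^h$ for some $h\ge0$.

If $h\ge2$, then $w_0Q$ ends with $QQ$ by $(\star)$, contrary to the assumption on $w_0$. So $t_1\in D_A$.

(4) For each exit, test the $|Q|$ possible lengths of $y$ using names. Find $b_e$ by binary search. For this, note that a non-empty path is labelled by a power of $Q$ exactly when its length is a multiple of $|Q|$, it ends with $Q$, and it has period $|Q|$. The last two conditions are comparisons of names. Thus $C_A$ and $D_A$ cost $\tilde O(\kappa(A)|Q|)$, which sums to $\tilde O(\kappa(A)|B|)$ by Lemma 4.

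Compute $V_A$ by reading $Q$ once from each state discovered, at cost $\tilde O(|Q|)$ per state. Let $t=p\cdot Q^s$ with $p\in D_A$. There are three possibilities.

- $s\le4$. This accounts for $O(\kappa(A))$ states.
- $s\ge5$, and one of the last four copies of $Q$ takes an exit. By (2), $t\in C_A\cdot Q^i$ for some $1\le i\le4$. This again accounts for $O(\kappa(A))$ states.
- $\lambda(t)$ ends with $Q^4$. Charge the work to the $|Q|$ lowest ancestors of $t$. The label of each ends with the cube of a rotation $R$ of $Q$. The ancestor and $R$ together determine $Q$ and $t$, since the rotations of $Q$ are distinct. By (W5), each state is charged $O(\log n)$ times over all $Q$.

The total is $\tilde O(\kappa(A)|B|+|A|)$. ∎

### A.5 Checking all alignments together

*Proof of Lemma 6.* Assume that all index sets are non-empty, and put $P=|I||D'|+|J||D|$. For a modulus $\mu$, a *collision* is a quadruple $(i,j,p,p')$ whose sum is non-zero but divisible by $\mu$. Let $\Phi(\mu)$ be the number of collisions.

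Form the two lists
$$(a_i+d_{p'})_{i,p'}\qquad\text{and}\qquad(-b_j-c_p)_{j,p},$$
whose total length is $P$. Sort each by residue modulo $\mu$, and then by value. The collisions are exactly the pairs of entries, one from each list, with *equal residues and different values*. We can therefore compute $\Phi(\mu)$ in time $\tilde O(P)$. We can list the collisions in time $\tilde O(P+\Phi(\mu))$, by skipping each pair of blocks of equal value as a whole.

One cyclic convolution of length $\mu$ gives, for every residue $r$, the number $H(r)$ of pairs $(i,j)$ with $a_i+b_j\equiv r$. Then $N(p,p')$ is $H(-c_p-d_{p'})$ minus the number of collisions containing $p$ and $p'$. The total time is
$$\tilde O\big(P+\mu+\Phi(\mu)+|D||D'|\big).$$

It remains to choose $\mu$. There are at most $P^2$ quadruples, and each non-zero sum has $O(\log n)$ prime divisors. The interval $(P,2P]$ contains $\Omega(P/\log P)$ primes. A uniformly random one has expected $\Phi(\mu)=\tilde O(P)$.

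For the deterministic version, let $R=2^{\lceil\sqrt{\log n}\rceil}$ and start from $\mu=1$. While $\mu<P$, multiply $\mu$ by the prime $q\in(R,2R]$ that does not divide $\mu$ and minimises $\Phi(\mu q)$. There are $O(\sqrt{\log n})$ rounds, each costing $\tilde O(RP)$.

For large $n$, each round has $\Omega(R/\log R)$ candidate primes, and any collision survives for only $O(\log n)$ of them. Hence the chosen prime satisfies $\Phi(\mu q)\le\Phi(\mu)\cdot O(\log^2n)/q$. At the end, $P\le\mu<2RP$ and
$$\Phi(\mu)\le P^2(\log n)^{O(\sqrt{\log n})}/\mu\le Pn^{o(1)}.\qquad∎$$

*Proof of Lemma 7.* Make both maps total by adding a fixed point to each domain. Consider separately each pair of connected components of their graphs that meet $D$ and $D'$, respectively. After linear preprocessing, each pair will cost $\tilde O(|I||D'|+|J||D|+|D||D'|)$, with the four sets restricted to those components. These costs sum to the stated bound.

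A component of $f$ has one cycle, of length $L$. Choose a vertex $c$ on it, and let $h(v)$ be the least $h\ge0$ with $f^h(v)=c$. Deleting the arc out of $c$ leaves a tree rooted at $c$. Then $f^s(p)=v$ exactly when one of the following holds:

- $(\alpha)$ $v$ is on the tree path from $p$ to $c$, and $s=h(p)-h(v)$;
- $(\beta)$ $v$ is on the cycle, $s>h(p)$, and $s\equiv h(p)-h(v)\pmod L$.

Use primed notation for $f'$. For $(v,z)\in I$ and $(v',z')\in J$, put $\Delta=h(p)-h(v)$ and $\Delta'=h'(p')-h'(v')$. Besides $z=z'$ and the path or cycle conditions on $v$ and $v'$, eliminating $s$ leaves the following conditions.

| Case | Condition |
|---|---|
| $\alpha\alpha$ | $\Delta=\Delta'$ |
| $\alpha\beta$ | $\Delta\equiv\Delta'\pmod{L'}$ and $\Delta>h'(p')$ |
| $\beta\alpha$ | $\Delta\equiv\Delta'\pmod{L}$ and $\Delta'>h(p)$ |
| $\beta\beta$ | $\Delta\equiv\Delta'\pmod{\gcd(L,L')}$ |

A cycle condition just filters $I$ or $J$. A path condition says that the preorder number of $p$ lies in the interval of the subtree of $v$, which is two inequalities.

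Each case is thus a conjunction of constantly many constraints. Each constraint says that a sum $x_1+x_2+x_3+x_4$ is zero, is divisible by a fixed $g$, or is non-negative. The four terms depend, respectively, only on the element of $I$, the element of $J$, $p$ and $p'$. We replace the last two kinds of constraint by disjunctions of equations.

- *Divisibility.* Reduce each term to $[0,g)$. The sum must then be one of $0,g,2g,3g$.
- *Non-negativity.* Put $S_\ell=\sum_i\lfloor x_i/2^\ell\rfloor$. We claim that $S_0\ge0$ exactly when $S_\ell\in\{0,1,2,3\}$ for some $\ell=O(\log n)$. Since $S_\ell\le S_0/2^\ell$, the condition is sufficient. Conversely, $S_{\ell+1}\ge S_\ell/2-2$, so if $S_0\ge0$, the first $S_\ell$ that is at most $3$ is still non-negative.

We obtain $O(\log^4n)$ systems, each of constantly many equations. Absorb the constants into $x_1$. Combine the equations of each system into one by using them as digits in a sufficiently large base $n^{O(1)}$. Finally, apply Lemma 6 to each combined equation, and check whether $N(p,p')>0$ for some $(p,p')\in G$. ∎

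## B Appendix: Recursive types for the $\lambda$-calculus

Consider closed contractive types
$$t::=\mathtt{top}\mid\mathtt{bot}\mid t\to t\mid\mathtt{rec}\,v.t\mid v$$
with the subtyping relation of Amadio and Cardelli [2]. Define $|t|$ and $k_t$ as in §2.

**Theorem 4.** *One can decide $t\le t'$ in expected time $\tilde O(k_t|t'|+k_{t'}|t|)$, and deterministically with an additional factor $n^{o(1)}$.*

*Proof.* Order the constructors by $\mathtt{bot}<(\to)<\mathtt{top}$. Write $0$ for passing to the argument of an arrow and $1$ for passing to its result. By [11], $t\le t'$ holds exactly when, at every path common to the two unfolded types, the constructors are in this order if the path has an even number of zeros, and in the reverse order otherwise.

Take as states the pairs of a constructor occurrence and a parity. The resulting automaton for $t$ has size $O(|t|)$, and $\kappa\le2k_t$ by the argument of Lemma 1. A violation is a reachable pair belonging to one of constantly many combinations of constructors and parities. Apply Theorem 2 to each combination. ∎
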